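\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\dH}{\dim_{\mathcal H}}
\newcommand{\dF}{\dim_{\mathcal F}}
\newcommand{\dS}{\dim_{\mathcal S}}
\newcommand{\dSF}{\dim_{\mathcal{SF}}}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title[Packing sets by affine transformations]{Packing sets by affine transformations:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

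\begin{abstract}
Given a Borel set $E\subset\R^d$ and a Borel family $\Lambda$ of maps $x\mapsto Ax+z$, let
\[
\Lambda(E):=\{Ax+z: x\in E,\ (A,z)\in\Lambda\}.
\]
Iosevich, Mattila, Palsson, M.-Q. Pham, T. Pham, Senger, and Shen estimated the measure and dimension of this set for dilations and translations, for rigid motions, and for similarities. We derive all five of their Euclidean packing theorems, including the Fourier dimension bounds, from one application of the Cauchy--Schwarz inequality. The argument needs no product structure on $\Lambda$, so it also gives a short proof of the recent extension due to Cheong, Pham, and Shen.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec_1}
\subsection{The packing problem}
Let $\G$ be a group of $d\times d$ matrices. For $E\subset\R^d$, $G\subset\G$, and $\Lambda\subset\G\times\R^d$, put
\[
GE=\bigcup_{A\in G}AE,\qquad \Lambda(E)=\bigcup_{(A,z)\in\Lambda}(AE+z).
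\]
In particular, $\Lambda(E)=GE+Z$ when $\Lambda=G\times Z$. How large must $E$ and $\Lambda$ be before these copies of $E$ no longer fit inside a null set?

The classical cases concern smooth $E$. Besicovitch \cite{Besicovitch28} placed unit segments of all directions in a planar null set. On the other hand, a union of spheres has positive measure once the set of centers has dimension above one, by Mitsis \cite{Mitsis99} for $d\geq3$ and Wolff \cite{Wolff00} for $d=2$. Unions of $k$-planes were treated by D. Oberlin \cite{Oberlin14}.

For general $E$, Hambrook and Taylor \cite{HambrookTaylor21} studied dilated and translated copies by means of Fourier dimension. Iosevich, Mattila, Palsson, M.-Q. Pham, T. Pham, Senger, and Shen \cite{IMPPSS} then obtained explicit thresholds for the three classes of maps below. In the two classes involving rotations they took $\Lambda$ to be a product, and for rigid motions they conjectured that this is unnecessary. Cheong, Pham, and Shen \cite{CPS} recently removed the product assumption in both classes.

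Our contribution is a simpler proof of these theorems. In the statements, the sets $E$, $G$, $Z$, $T$, and $\Lambda$ are non-empty and Borel. The Hausdorff, Fourier, spherical Fourier, and Sobolev dimensions are written $\dH$, $\dF$, $\dSF$, and $\dS$; see Section \ref{sec_2}.

\subsection{Packing by dilations and translations}
Let $\G$ be either the group of matrices $rI$, $r>0$, or the group of diagonal matrices with positive diagonal entries. Its dimension $k$ is $1$ or $d$, respectively.

\begin{theorem}\label{thm_dilation}
Let $d\geq1$, $E\subset\R^d$, $G\subset\G$, and $\Lambda\subset\G\times\R^d$.
\begin{itemize}
\item[(i)] $\dF(GE)\geq\dH E+\dH G-(d+k-1)$, and
\[
\dS\Lambda(E)\geq\dH E+\dH\Lambda-(d+k-1).
\]
\item[(ii)] If $\dH E+\dH\Lambda>2d+k-1$, then $\Leb^d(\Lambda(E))>0$.
\item[(iii)] If $0<u<d$ and $\dH E+\dH\Lambda>d+k-1+u$, then $\dH\Lambda(E)\geq u$.
\end{itemize}
\end{theorem}

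\begin{remark}
For Borel sets one has $\dH(X\times Y)\geq\dH X+\dH Y$ \cite[Theorem 8.10]{Mattila95}. Hence, here and below, taking $\Lambda=G\times Z$ gives the statements for $GE+Z$ with $\dH G+\dH Z$ in place of $\dH\Lambda$. So the case $k=1$ contains \cite[Theorems 1.1 and 1.2]{IMPPSS}, and the case $k=d$ contains \cite[Theorem 1.3]{IMPPSS}.
\end{remark}

\subsection{Packing by rigid motions}
Now let $\G=O(d)$.

\begin{theorem}\label{thm_rigid}
Let $d\geq2$, $E\subset\R^d$, $G\subset O(d)$, and $\Lambda\subset O(d)\times\R^d$.
\begin{itemize}
\item[(i)] $\dF(GE)\geq\dSF E+\dH G-\frac{d^2-d}{2}$, and
\[
\dS\Lambda(E)\geq\dSF E+\dH\Lambda-\frac{d^2-d}{2}.
\]
\item[(ii)] If $\dSF E+\dH\Lambda>\frac{d^2+d}{2}$, then $\Leb^d(\Lambda(E))>0$.
\item[(iii)] If $0<u<d$ and $\dSF E+\dH\Lambda>\frac{d^2-d}{2}+u$, then $\dH\Lambda(E)\geq u$.
\end{itemize}
\end{theorem}

\begin{remark}
The choice $\Lambda=G\times Z$ gives \cite[Theorem 1.4]{IMPPSS}, without its hypothesis $\dH G>\frac{(d-1)(d-2)}{2}$. The assertions about arbitrary $\Lambda$ are \cite[Theorem 1.1]{CPS}, and (ii) is \cite[Conjecture 1]{IMPPSS}.
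\end{remark}

\subsection{Packing by similarity transformations}
Finally, let $\G=\{rg: r>0,\ g\in O(d)\}$.

\begin{theorem}\label{thm_similarity}
Let $d\geq2$, $E\subset\R^d$, $G\subset\G$, and $\Lambda\subset\G\times\R^d$.
\begin{itemize}
\item[(i)] $\dF(GE)\geq\dH E+\dH G-\frac{d^2-d+2}{2}$, and
\[
\dS\Lambda(E)\geq\dH E+\dH\Lambda-\frac{d^2-d+2}{2}.
\]
\item[(ii)] If $\dH E+\dH\Lambda>\frac{d^2+d+2}{2}$, then $\Leb^d(\Lambda(E))>0$.
\item[(iii)] If $0<u<d$ and $\dH E+\dH\Lambda>\frac{d^2-d+2}{2}+u$, then $\dH\Lambda(E)\geq u$.
\end{itemize}
\end{theorem}

\begin{remark}
Taking $G=\{rg:r\in T,\ g\in G_0\}$, with $T\subset\R_{>0}$ and $G_0\subset O(d)$ Borel, and $\Lambda=G\times Z$ gives \cite[Theorem 1.5]{IMPPSS}. The assertions about arbitrary $\Lambda$ are \cite[Theorem 1.3]{CPS}.
\end{remark}

\subsection{The method and earlier proofs}
The product theorems in \cite{IMPPSS} rest on three averaging lemmas, one taken from Mattila \cite{Mattila22} and two modeled on it. Each is proved by cutting the tail of a Schwartz function into infinitely many shells. Rotations also require a non-concentration lemma for fractal measures on $O(d)$, and arbitrary families of dilations require Oberlin's projection theorem \cite{Oberlin14}.

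The proof in \cite{CPS} goes through Sobolev estimates for an averaging operator on the motion group. It shows that spherical decay survives smooth weights, differentiates in the rotation variables, interpolates by the spectral theorem, and concludes by duality. Those operator estimates have further applications in \cite{CPS}, which we do not consider.

None of these tools is used here. We follow the finite field proof in \cite[Section 5]{IMPPSS}, which is also the starting point of \cite{CPS}: apply Cauchy--Schwarz in the linear part $A$, and then Plancherel in the translation $z$. In $\R^d$, at frequencies $|\xi|\approx R$, one would like to group the matrices into cells of size $1/R$ and do the same. The obstacle is that $\widehat\mu(A^T\xi)$, for a measure $\mu$ on $E$, is not constant on a cell and cannot be factored out.

We get around this by changing the measure. Any measure on $E$ will do, so we replace $\mu$ by $\phi\mu$, where $\phi$ is positive on $\spt\mu$ and has compactly supported Fourier transform. Each cell then sees $\widehat\mu$ only on one ball of bounded radius, and Cauchy--Schwarz separates $E$ from $\Lambda$ with no error term. Weights of this kind are a standard form of the uncertainty principle; see \cite[Chapter 5]{Wolff03}. The new step is the resulting inequality \eqref{eq_key}.

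Section \ref{sec_2} contains the definitions and two elementary lemmas. The three theorems are proved together in Section \ref{sec_3}. An example in Section \ref{sec_4} explains our convention for Sobolev dimension.

\section{Preliminaries}\label{sec_2}
The notation $X\lesssim Y$ means $X\leq CY$, where $C$ may depend on the fixed sets, measures, and exponents, but not on the scale or on the variables. Balls are closed. Matrices carry the Euclidean norm of $\R^{d\times d}$, so that $|Ax|$ and $|A^Tx|$ are at most $|A||x|$. Dimensions of sets of matrices are computed in this norm; the usual parametrizations are locally bi-Lipschitz and give the same values. We write $\M(X)$ for the non-zero finite Borel measures with compact support in $X$, $\|\rho\|$ for the total mass of $\rho$, and $\widehat\rho(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\rho(x)$.

\subsection{Dimensions of sets and Frostman's lemma}
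For non-empty $X\subset\R^d$, with $\sigma$ the surface measure on $S^{d-1}$,
\begin{align*}
\dF X&=\sup\big\{u\leq d:\exists\nu\in\M(X),\ |\widehat\nu(\xi)|^2\lesssim(1+|\xi|)^{-u}\big\},\\
\dSF X&=\sup\Big\{u\leq d:\exists\nu\in\M(X),\ \int|\widehat\nu(rv)|^2\,d\sigma(v)\lesssim(1+r)^{-u}\text{ for }r>0\Big\},\\
\dS X&=\sup\Big\{u\in\R:\exists\nu\in\M(X),\ \int|\widehat\nu(\xi)|^2(1+|\xi|)^{u-d}\,d\xi<\infty\Big\}.
\end{align*}
By Plancherel's theorem and the Fourier formula for energy integrals \cite[Theorems 2.8 and 3.10]{Mattila15}, for $0<u<d$,
\begin{equation}\label{eq_sobolev}
\dS X>d\ \Longrightarrow\ \Leb^d(X)>0,\qquad \dS X>u\ \Longrightarrow\ \dH X\geq u.
\end{equation}
A measure $\lambda$ on $\R^n$ is \emph{$s$-Frostman} if $\lambda(B(p,r))\lesssim r^s$ for all $p\in\R^n$ and $r>0$. By Frostman's lemma \cite[Theorem 2.7]{Mattila15}, for every non-empty Borel set $X\subset\R^n$ there are $s$-Frostman measures in $\M(X)$ with $s\in[0,\dH X]$ arbitrarily close to $\dH X$. (If $\dH X=0$, take a point mass.)

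\subsection{Two lemmas}
The first lemma is the usual ball average estimate \cite[Section 3.8]{Mattila15}, at a single scale.

\begin{lemma}\label{lem_ball}
For every finite measure $\rho$ on $\R^d$ and every $R>0$,
\[
\int_{|\xi|\leq R}|\widehat\rho(\xi)|^2\,d\xi\leq C_dR^d\,\|\rho\|\,\sup_y\rho(B(y,1/R)).
\]
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of $B(0,\frac1{6R})$. For $|\xi|\leq R$ we have $\widehat f(\xi)=\int f(y)\cos(2\pi y\cdot\xi)\,dy\geq\frac12\|f\|_1$. By Plancherel,
\[
\tfrac14\|f\|_1^2\int_{|\xi|\leq R}|\widehat\rho|^2\leq\|f*\rho\|_1\|f*\rho\|_\infty\leq\|f\|_1\|\rho\|\sup_y\rho(B(y,1/R)).
\]
Since $\|f\|_1=c_dR^{-d}$, the claim follows.
\end{proof}

To each group we attach a measure $m$, its dimension $k$, and a number $D(E)$. Here $dg$ is the Haar probability measure on $O(d)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{elements of }\G & dm & k & D(E)\\ \hline
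rI & dr & 1 & \dH E-d+1\\
\operatorname{diag}(r_1,\dots,r_d) & dr_1\cdots dr_d & d & \dH E-d+1\\
g\in O(d) & dg & (d^2-d)/2 & \dSF E\\
rg & dr\,dg & (d^2-d+2)/2 & \dH E
\end{array}
\]
Each $\G$ is a $k$-dimensional submanifold of $\R^{d\times d}$ on which $m$ has a positive smooth density. So if $K\subset\G$ is compact and $K'$ is a compact neighborhood of $K$ in $\G$, then
\begin{equation}\label{eq_volume}
m(K'\cap B(A,\delta))\gtrsim\delta^k,\qquad A\in K,\ 0<\delta\leq1.
\end{equation}
The next lemma is the only place where the four groups are told apart. It involves only the smooth measure $m$.

\begin{lemma}\label{lem_orbit}
There are $\alpha\leq D(E)$ arbitrarily close to $D(E)$ and $\mu\in\M(E)$ such that, for every compact $K'\subset\G$,
\begin{equation}\label{eq_orbit}
\int_{K'}\int_{B(A^T\xi,4)}|\widehat\mu(\eta)|^2\,d\eta\,dm(A)\lesssim|\xi|^{-\alpha},\qquad|\xi|\geq8.
\end{equation}
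\end{lemma}

\begin{proof}
The left side equals $\int|\widehat\mu|^2W$, where $W(\eta)=m(\{A\in K':|A^T\xi-\eta|\leq4\})$.

For $O(d)$, choose $\mu$ and $\alpha$ from the definition of $\dSF E$. The point $g^T\xi$ is uniformly distributed on the sphere of radius $|\xi|$. Hence $W\lesssim|\xi|^{1-d}$, and $W(\eta)=0$ unless $\big||\eta|-|\xi|\big|\leq4$. Polar coordinates give \eqref{eq_orbit}.

For the other groups, let $\mu\in\M(E)$ be $a$-Frostman with $a$ close to $\dH E$. Since $W(\eta)=0$ unless $|\eta|\lesssim|\xi|$, Lemma \ref{lem_ball} gives $\int|\widehat\mu|^2W\lesssim|\xi|^{d-a}\sup W$. For dilations, pick $i$ with $|\xi_i|\geq|\xi|/\sqrt d$. The condition defining $W$ confines $r$, or $r_i$, to an interval of length $\lesssim|\xi|^{-1}$. So $W\lesssim|\xi|^{-1}$, and $\alpha=a-d+1$ works. For $A=rg$, it confines $r$ to an interval of length $8/|\xi|$ and, for each $r$, confines $g$ to a set of measure $\lesssim|\xi|^{1-d}$. So $W\lesssim|\xi|^{-d}$, and $\alpha=a$ works.
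\end{proof}

\section{Proofs of Theorems \ref{thm_dilation}, \ref{thm_rigid}, and \ref{thm_similarity}}\label{sec_3}

\subsection{The main estimate}

\begin{proposition}\label{prop_main}
Let $\mu\in\M(E)$ satisfy \eqref{eq_orbit}, and let $\lambda\in\M(\Lambda)$ be $s$-Frostman. Then there is $\nu\in\M(\Lambda(E))$ with the following properties.
\begin{itemize}
\item[(i)] If $\Lambda\subset\G\times\{0\}$, then $|\widehat\nu(\xi)|^2\lesssim|\xi|^{k-\alpha-s}$ for $|\xi|\geq8$.
\item[(ii)] For any $\Lambda$, $\int_{R\leq|\xi|\leq2R}|\widehat\nu(\xi)|^2\,d\xi\lesssim R^{d+k-\alpha-s}$ for $R\geq8$.
\end{itemize}
\end{proposition}

\begin{proof}
Take an even, non-negative, non-zero $\psi\in C_c^\infty(B(0,1))$. If its support is close enough to the origin, the Schwartz function $\phi(x)=\widehat\psi(x)=\int\psi(y)\cos(2\pi x\cdot y)\,dy$ is positive on $\spt\mu$. Let $\nu\in\M(\Lambda(E))$ be the image of $(\phi\mu)\times\lambda$ under $(x,A,z)\mapsto Ax+z$.

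Let $K$ be the projection of $\spt\lambda$ to $\G$. Given $R\geq8$, choose a maximal $1/R$-separated set $\{A_j\}$ in $K$, and partition $K$ into Borel sets $Q_j\subset B(A_j,1/R)$. Let $\lambda_j$ be the restriction of $\lambda$ to $Q_j\times\R^d$. For $x\in\R^d$, let $\lambda_{j,x}$ be the image of $\lambda_j$ under $(A,z)\mapsto Ax+z$.

Fix $\xi$ with $R\leq|\xi|\leq2R$, and put
\[
h_j(\eta)=\int\psi(\eta-A^T\xi)\,e^{-2\pi iz\cdot\xi}\,d\lambda_j(A,z).
\]
This function is supported in $B(A_j^T\xi,3)$, and $\widehat{h_j}(x)=\phi(x)\widehat{\lambda_{j,x}}(\xi)$. Therefore
\[
\widehat\nu(\xi)=\sum_j\int\phi(x)\widehat{\lambda_{j,x}}(\xi)\,d\mu(x)=\sum_j\int\widehat{h_j}\,d\mu=\sum_j\int_{B(A_j^T\xi,3)}\widehat\mu(\eta)h_j(\eta)\,d\eta.
\]
Cauchy--Schwarz in $(j,\eta)$, followed by $\|h_j\|_2=\|\widehat{h_j}\|_2$, gives
\begin{equation}\label{eq_key}
|\widehat\nu(\xi)|^2\leq\bigg(\sum_j\int_{B(A_j^T\xi,3)}|\widehat\mu(\eta)|^2\,d\eta\bigg)\bigg(\int\phi(x)^2\sum_j|\widehat{\lambda_{j,x}}(\xi)|^2\,dx\bigg).
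\end{equation}

The first factor is a Riemann sum for \eqref{eq_orbit}. Indeed, the sets $K'\cap B(A_j,\frac1{3R})$ are disjoint and have $m$-measure $\gtrsim R^{-k}$ by \eqref{eq_volume}, and $B(A_j^T\xi,3)\subset B(A^T\xi,4)$ for every $A$ in the $j$th of them. Hence this factor is $\lesssim R^{k-\alpha}$. It remains to bound the second factor.

(i) Here $\lambda_j$ is carried by $Q_j\times\{0\}$, so $\|\lambda_j\|\lesssim R^{-s}$. Thus
\[
\sum_j|\widehat{\lambda_{j,x}}(\xi)|^2\leq\sum_j\|\lambda_j\|^2\lesssim R^{-s},
\]
and we take $R=|\xi|$.

(ii) If $A\in Q_j$ and $Ax+z\in B(y,1/R)$, then $(A,z)$ lies within distance $(2+|x|)/R$ of $(A_j,y-A_jx)$. So $\lambda_{j,x}(B(y,1/R))\lesssim(2+|x|)^sR^{-s}$ for all $y$, and Lemma \ref{lem_ball} yields
\[
\sum_j\int_{|\xi|\leq2R}|\widehat{\lambda_{j,x}}(\xi)|^2\,d\xi\lesssim(2+|x|)^sR^{d-s}\sum_j\|\lambda_j\|\lesssim(2+|x|)^sR^{d-s}.
\]
As $\int\phi(x)^2(2+|x|)^s\,dx<\infty$, integrating \eqref{eq_key} over $R\leq|\xi|\leq2R$ proves (ii).
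\end{proof}

\subsection{Proof of the theorems}
In the notation of the table, part (i) of each theorem reads
\[
\dF(GE)\geq D(E)+\dH G-k,\qquad\dS\Lambda(E)\geq D(E)+\dH\Lambda-k.
\]
Take $\mu$ and $\alpha$ from Lemma \ref{lem_orbit}. Proposition \ref{prop_main}(i), applied to an $s$-Frostman measure on $G\times\{0\}$, gives $\dF(GE)\geq\alpha+s-k$. Here we use that $\widehat\nu$ is bounded and that $\alpha+s-k\leq d$.

Next apply Proposition \ref{prop_main}(ii) to an $s$-Frostman measure on $\Lambda$, and sum over dyadic $R$. This shows that $\int|\widehat\nu(\xi)|^2(1+|\xi|)^{u-d}\,d\xi<\infty$ for every $u<\alpha+s-k$, so $\dS\Lambda(E)\geq\alpha+s-k$.

Let $\alpha$ tend to $D(E)$, and let $s$ tend to $\dH G$ and $\dH\Lambda$, respectively. This proves part (i) of the three theorems. Parts (ii) and (iii) follow from it by \eqref{eq_sobolev}. \qed

\section{An example}\label{sec_4}
Examples for the sharpness of the measure thresholds can be found in \cite[Section 6]{IMPPSS}. The following one shows that the Sobolev dimension of a set has to be understood as a supremum over measures, as it is in \cite{CPS} and in the proofs of \cite{IMPPSS}. No single measure need attain the bound.

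\begin{example}
Let $d=1$, $E=\{0\}$, $G=[1,2]$, and $Z=\bigcup_nZ_n$, where the $Z_n$ are compact and $\dH Z_n$ increases strictly to $1/2$. Then $GE+Z=Z$, and Theorem \ref{thm_dilation} gives $\dS Z\geq1/2$. A measure with finite $u$-energy for every $u<1/2$ gives zero mass to each $Z_n$, so no such measure belongs to $\M(Z)$.
\end{example}

\end{document}
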